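\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\title{Classification of interpretability logics relative to metatheories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ISig}{\mathbf{I\Sigma}_1}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ILM}{\mathbf{ILM}}
\newcommand{\LA}{\mathbf{IA}}
\newcommand{\LD}{\mathbf{ID}}
\newcommand{\LS}{\mathbf{IS}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\Rf}{\mathrm{Ref}}
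\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\C}[1]{\mathbf{C#1}}

\begin{document}

\maketitle

\begin{abstract}
We classify the interpretability logics of Peano Arithmetic relative to arbitrary metatheories.
More generally, we classify the logics of $\Pi_1$-conservativity of every r.e.~extension $T$ of $\ISig$.
Relative provability logics are known to form four series.
We prove that relative interpretability logics form nine: Japaridze's logic $\mathbf{D}$ splits into six logics, which are governed by local reflection at the second level of the arithmetical hierarchy.
We axiomatize all these logics, and show that each of them occurs when $T$ is sound.
We also prove that the nine logics generating the series are decidable.
\end{abstract}

\section{Introduction}

The provability logic of a theory $T$ relative to a metatheory $U$ consists of the modal formulas all of whose arithmetical interpretations are provable in $U$, where $\Box$ is read as provability in $T$.
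For Peano Arithmetic $\PA$, Solovay \cite{Sol76} proved that this logic is $\GL$ when $U$ is $\PA$, and is $\mathbf{S} = \GL + (\Box A \to A)$ when $U$ is true arithmetic.
The remaining cases are covered by the Classification Theorem, which was completed by Beklemishev \cite{Bek90} after work of Artemov \cite{Art85}, Visser \cite{Vis84} and Japaridze (see \cite{AB05}).
It says that every relative provability logic belongs to one of four series $\GL_\alpha$, $\GL_\beta^-$, $\mathbf{D}_\beta$ and $\mathbf{S}_\beta$.
Extending this theorem to richer languages is a known difficulty. For two provability operators, it is one of the problems listed by Beklemishev and Visser \cite{BV06}.

Interpretability logic adds a binary operator $\rhd$, where $A \rhd B$ says that $T + A$ interprets $T + B$.
Berarducci \cite{Ber90} and Shavrukov \cite{Sha88} proved the counterparts of Solovay's two theorems: the logic of $\PA$ is $\ILM$ relative to $\PA$, and $\ILM + (\Box A \to A)$ relative to true arithmetic.
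H\'ajek and Montagna \cite{HM90,HM92} showed that $\ILM$ is also the logic of $\Pi_1$-conservativity over $\Sigma_1$-sound r.e.~extensions of $\ISig$, and Strannegård \cite{Str99} extended arithmetical completeness to certain r.e.~sets of formulas.
To our knowledge, the counterpart of the Classification Theorem has not been found, and the interpretability logic of $\PA$ is unknown even relative to $\PA$ plus its $1$-consistency.

In this paper, we give the classification (Theorem \ref{Main}).
It differs from the unimodal one because $\Box A$ is a $\Sigma_1$ statement whereas $A \rhd B$ is $\Pi_2$.
The language therefore detects which of the local reflection principles for $\Pi_2$ sentences, for $\Sigma_2$ sentences and for their Boolean combinations hold in a model.
The main work is to prove that, beyond the information already visible in provability logic, it detects nothing else.

For this, we need arithmetical interpretations under which two models of arithmetic agree on the relevant formulas $\Box A$ but disagree on formulas $A \rhd B$ in a prescribed way.
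We take the means from the modal completeness proofs of Kurahashi and Okawa \cite{KO21}.
A world of their countermodels is a maximal consistent set paired with a label.
The relation $R$ ignores labels.
A label restricts the relation $S_x$ only at those points $x$ for which the label is relevant, and at all other points $S_x$ is left as large as possible.
Hence points with the same successors can refute different formulas $A \rhd B$.
We build such labels into the Solovay function, and let a $\Pi_2$ sentence decide whether a label is relevant.

Section \ref{Sec:Pre} recalls $\ILM$ and its arithmetical interpretations.
In Section \ref{Sec:Ext}, we introduce the nine logics and obtain finite countermodels for them.
Section \ref{Sec:Lem} contains the labelled Solovay construction.
In Section \ref{Sec:Mod}, we compute the logic of every model of $\ISig$, and in Section \ref{Sec:Cla} we derive the classification.
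Section \ref{Sec:CR} states what remains open.

\section{The logic $\ILM$ and its interpretations}\label{Sec:Pre}

Formulas are built from propositional variables and $\bot$ by Boolean connectives and $\rhd$.
We abbreviate $(\neg A) \rhd \bot$ by $\Box A$, and $\neg \Box \neg A$ by $\Diamond A$.

\begin{defn}
The logic $\ILM$ has the rules Modus Ponens and Necessitation.
Its axioms are the tautologies, $\Box(A \to B) \to (\Box A \to \Box B)$, $\Box(\Box A \to A) \to \Box A$, and the following:
\begin{description}
\item[$\J{1}$] $\Box(A \to B) \to A \rhd B$;
\item[$\J{2}$] $(A \rhd B) \land (B \rhd C) \to A \rhd C$;
\item[$\J{3}$] $(A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C$;
\item[$\J{4}$] $A \rhd B \to (\Diamond A \to \Diamond B)$;
\item[$\J{5}$] $\Diamond A \rhd A$;
\item[$\mathbf{M}$] $A \rhd B \to (A \land \Box C) \rhd (B \land \Box C)$.
\end{description}
\end{defn}

\begin{defn}
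A \textit{finite $\ILM$-model} is a tuple $\langle W, R, \{S_x\}_{x \in W}, \Vdash \rangle$ with the following properties, where $R[x] := \{y : x R y\}$:
\begin{enumerate}
\item $R$ is a transitive irreflexive relation on the finite set $W$;
\item $S_x$ is a reflexive transitive relation on $R[x]$, and $x R y R z$ implies $y S_x z$;
\item $y S_x z$ implies $R[z] \subseteq R[y]$;
\item $\Vdash$ respects the Boolean connectives, and $x \Vdash A \rhd B$ if and only if for every $y \in R[x]$ with $y \Vdash A$ there is $z$ with $y S_x z$ and $z \Vdash B$.
\end{enumerate}
\end{defn}

\begin{thm}[de Jongh and Veltman \cite{dJV90}]\label{FMP}
A formula is provable in $\ILM$ if and only if it is true at all worlds of all finite $\ILM$-models.
In particular, $\ILM$ is decidable.
\end{thm}

Throughout, $T$ is an r.e.~extension of $\ISig$ in the language of arithmetic, with a standard proof predicate for which $\ISig$ proves that $T$ extends $\ISig$.
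For sentences $\varphi$ and $\psi$, we write $\Box \varphi$ for the $\Sigma_1$ sentence expressing $T \vdash \varphi$.
We write $\varphi \rhd \psi$ for the $\Pi_2$ sentence expressing that every $\Pi_1$ consequence of $T + \psi$ is a consequence of $T + \varphi$.
If $T$ is $\PA$, or an extension of $\PA$, then $\PA$ proves that $\varphi \rhd \psi$ is equivalent to the interpretability of $T + \psi$ in $T + \varphi$ (see \cite{JdJ98}).

An \textit{arithmetical interpretation} $*$ maps variables to sentences and commutes with the connectives and $\rhd$.
The two readings of $\Box$ agree provably in $\ISig$.
If $\ILM \vdash A$, then $\ISig \vdash A^*$ for every $*$ (see \cite{HM90,JdJ98}).

\begin{defn}
For a theory $U \supseteq \ISig$, not necessarily r.e.~or consistent, and a model $M$ of $\ISig$, let
\[
\IL_T(U) := \{A : U \vdash A^* \text{ for all } *\}, \qquad \Log(M) := \{A : M \models A^* \text{ for all } *\}.
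\]
\end{defn}

Thus $\IL_T(U)$ is the intersection of the sets $\Log(M)$ over all models $M$ of $U$.

Let $H_n$ be $\Box^{n+1} \bot \land \Diamond^n \top$.
A model $M$ has \textit{height $n$} if $M \models H_n$.
If there is no such $n$, then $M \models \Diamond^n \top$ for all $n$, and $M$ has \textit{infinite height}.
For a class $\Gamma$ of sentences, $\Rfn_\Gamma$ is the set $\{\Box \varphi \to \varphi : \varphi \in \Gamma\}$.
We omit $\Gamma$ if it is the class of all sentences, and write $B_2$ for the class of Boolean combinations of $\Sigma_2$ sentences.

\section{Extensions of $\ILM$}\label{Sec:Ext}

\subsection{The nine logics}

For a set $Z$ of formulas, $\ILM\{Z\}$ is the closure of $\ILM \cup Z$ under Modus Ponens alone.
For a set $G$ of formulas, $\Rf(G)$ is the set of all formulas $\Box C \to C$ where $C$ is a finite disjunction of members of $G$.
The empty disjunction is $\bot$.
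We use three such sets:
\begin{itemize}
\item $G_1$ consists of the formulas $\Box A$, which we call \textit{boxes};
\item $G_\Pi$ consists of the formulas $A \rhd B$, and so contains $G_1$;
\item $G_\Sigma$ consists of the boxes and the formulas $\neg(A \rhd B)$.
\end{itemize}

\begin{defn}
The \textit{basic logics} are the seven logics in Table \ref{Tab1}.
The \textit{nine logics} are the basic logics, $\LD_\vee := \LD_\Pi \cap \LD_\Sigma$, and the set $\Fm$ of all formulas.
A model of $\ISig$ has \textit{type} $X$ if it has infinite height and satisfies the conditions in the row of $X$.
\end{defn}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l||l|l|}
\hline
$X$ & Axioms over $\ILM$ & True in $M$ & Not true in $M$ \\
\hline
$\LA$ & $\Diamond^n \top$ for all $n$ & & $\Rfn_{\Sigma_1}$ \\
$\LD$ & $\Rf(G_1)$ & $\Rfn_{\Sigma_1}$ & each of $\Rfn_{\Pi_2}$, $\Rfn_{\Sigma_2}$ \\
$\LD_\Pi$ & $\Rf(G_\Pi)$ & $\Rfn_{\Pi_2}$ & $\Rfn_{\Sigma_2}$ \\
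$\LD_\Sigma$ & $\Rf(G_\Sigma)$ & $\Rfn_{\Sigma_2}$ & $\Rfn_{\Pi_2}$ \\
$\LD_{\Pi\Sigma}$ & $\Rf(G_\Pi) \cup \Rf(G_\Sigma)$ & $\Rfn_{\Pi_2}$, $\Rfn_{\Sigma_2}$ & $\Rfn_{B_2}$ \\
$\LD_B$ & $\Rf(G_\Pi \cup G_\Sigma)$ & $\Rfn_{B_2}$ & $\Rfn$ \\
$\LS$ & $\Box A \to A$ for all $A$ & $\Rfn$ & \\
\hline
\end{tabular}
\caption{The basic logics and the types of models}\label{Tab1}
\end{table}

Every model of infinite height has exactly one type.
The inclusions in Figure \ref{Fig1} are immediate, except that $\LA \subseteq \LD$ uses the axioms $\Box^{n+1} \bot \to \Box^n \bot$ of $\LD$.
It follows that the family of the nine logics is closed under intersections.
We will see in Proposition \ref{Strict} that they are distinct.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (A) at (0,0) {$\LA$};
\node (D) at (1.4,0) {$\LD$};
\node (V) at (2.9,0) {$\LD_\vee$};
\node (P) at (4.5,0.8) {$\LD_\Pi$};
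\node (Q) at (4.5,-0.8) {$\LD_\Sigma$};
\node (PQ) at (6.2,0) {$\LD_{\Pi\Sigma}$};
\node (B) at (7.9,0) {$\LD_B$};
\node (S) at (9.3,0) {$\LS$};
\node (F) at (10.7,0) {$\Fm$};
\draw (A)--(D); \draw (D)--(V); \draw (V)--(P); \draw (V)--(Q);
\draw (P)--(PQ); \draw (Q)--(PQ); \draw (PQ)--(B); \draw (B)--(S); \draw (S)--(F);
\end{tikzpicture}
\caption{The nine logics, increasing from left to right}\label{Fig1}
\end{figure}

\begin{prop}\label{Sound}
If $M$ has type $X$, then $X \subseteq \Log(M)$.
If $M$ has height $n$, then $\ILM\{H_n\} \subseteq \Log(M)$.
\end{prop}
\begin{proof}
The set $\Log(M)$ contains $\ILM$ and is closed under Modus Ponens.
Provably in $\ISig$, interpretations of disjunctions from $G_1$, $G_\Pi$, $G_\Sigma$ and $G_\Pi \cup G_\Sigma$ are equivalent to sentences in $\Sigma_1$, $\Pi_2$, $\Sigma_2$ and $B_2$, respectively.
\end{proof}

\subsection{Finite countermodels}

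In this subsection, consistency means $\ILM$-consistency.
The first lemma is a standard argument.

\begin{lem}\label{Twin}
Let $G \supseteq G_1$, and let $\Gamma$ be a maximal consistent set containing $\Rf(G)$.
Then there is a maximal consistent set $\Delta$ such that $\Delta \cap G \subseteq \Gamma$, the sets $\Gamma$ and $\Delta$ contain the same boxes, and $(C \to \Diamond C) \in \Delta$ for all $C$.
\end{lem}
\begin{proof}
The set $\{B : \Box B \in \Gamma\} \cup \{\neg C : C \in G \setminus \Gamma\}$ is consistent.
Otherwise, $\Box C \in \Gamma$ for some disjunction $C$ of members of $G \setminus \Gamma$, and $\Rf(G)$ gives $C \in \Gamma$, which is impossible.
Extend this set to a maximal consistent set $\Delta$.
Then $\Delta \cap G \subseteq \Gamma$.
If $\Box B \in \Gamma$, then $\Box \Box B \in \Gamma$, so $\Box B \in \Delta$.
Finally, $\Box \neg C \in \Delta$ implies $\Box \neg C \in \Gamma$, and so $\neg C \in \Delta$.
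\end{proof}

The next lemma turns equality of boxes into equality of sets of successors.

\begin{lem}\label{Amal}
Let $\Gamma_0, \ldots, \Gamma_m$ be maximal consistent sets containing the same boxes, and let $\Psi$ be a finite set of formulas.
Then there is a finite $\ILM$-model with worlds $x_0, \ldots, x_m$ such that $R[x_0] = \cdots = R[x_m]$, and for all $i \leq m$ and $B \in \Psi$, $x_i \Vdash B$ if and only if $B \in \Gamma_i$.
\end{lem}
\begin{proof}
Take a variable $q$ not occurring in $\Psi$.
Let $B^\dagger$ result from $B$ by replacing $q$ with $\bot$ inside the scope of $\rhd$, and with $\top$ elsewhere.
If $\ILM \vdash B$, then $\ILM \vdash B^\dagger$, by induction on proofs.
Indeed, $\dagger$ commutes with the connectives, and it acts as a substitution on the non-tautological axioms and on conclusions of Necessitation.
Hence the sets $\Delta_i := \{B : B^\dagger \in \Gamma_i\}$ are maximal consistent.
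They contain the same boxes, they contain $q$ and $\Box \neg q$, and $\Delta_i \cap \Psi = \Gamma_i \cap \Psi$.

Call $D$ \textit{reachable} if $D \in \bigcup_i \Delta_i$ or $\Diamond D \in \Delta_0$.
Define a Boolean valuation $v$, arbitrarily on variables, by
\[
v(C \rhd D) = 1 :\iff C \rhd D \in \Delta_0, \text{ and if } C \in \textstyle\bigcup_i \Delta_i, \text{ then } D \text{ is reachable}.
\]
Then $v(\Box B) = 1$ if and only if $\Box B \in \Delta_0$ and $B \in \bigcap_i \Delta_i$.
Also $v(\Diamond B) = 1$ if and only if $B$ is reachable.
We check that $v$ satisfies all theorems of $\ILM$.
Conclusions of Necessitation, the distribution axiom, $\J{1}$ and $\J{3}$ are immediate.
\begin{itemize}
\item L\"ob's axiom: If $v(\Box(\Box B \to B)) = 1$, then $\Box B \in \Delta_0$. So each $\Delta_i$ contains $\Box B$ and $\Box B \to B$, and hence $B$.
\item $\J{4}$: Let $v(C \rhd D) = 1$ and let $C$ be reachable. If $C \in \bigcup_i \Delta_i$, then $D$ is reachable by definition. If $\Diamond C \in \Delta_0$, then $\Diamond D \in \Delta_0$.
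\item $\J{2}$: This follows from $\J{2}$ in $\Delta_0$ and the previous item.
\item $\J{5}$: If $\Diamond C \in \Delta_i$, then $\Diamond C \in \Delta_0$, so $C$ is reachable.
\item $\mathbf{M}$: Let $v(C \rhd D) = 1$ and $C \land \Box E \in \Delta_i$. Then $D$ is reachable and $\Box E$ lies in every $\Delta_j$. So either $D \land \Box E$ lies in some $\Delta_j$, or $\Diamond(D \land \Box E) \in \Delta_0$.
\end{itemize}

Let $\chi_i$ be the conjunction of $q$, the members of $\Psi \cap \Delta_i$, and the negations of the members of $\Psi \setminus \Delta_i$.
Read indices modulo $m+1$.
Since $\Box \neg q \in \Delta_0$ and $\chi_i \in \Delta_i$, the valuation $v$ satisfies $\Diamond \chi_0 \land \bigwedge_{i \leq m} (\chi_i \rhd \chi_{i+1})$.
So this formula is consistent, and by Theorem \ref{FMP} it holds at a world $x$ of a finite $\ILM$-model.
We obtain a sequence $y_0 S_x y_1 S_x y_2 \cdots$ with $y_n \Vdash \chi_n$.
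The finite sets $R[y_n]$ decrease, so they are eventually constant.
Take $m+1$ consecutive worlds from this final part, starting at a multiple of $m+1$.
\end{proof}

Given a finite set $\Phi$ closed under subformulas, let $P(x)$ be the set of formulas $C \rhd D \in \Phi$ true at $x$.
We call $x$ \textit{$\Phi$-reflexive} if $x \Vdash C \to \Diamond C$ whenever $C \rhd D \in \Phi$ for some $D$.

\begin{defn}
Let $X$ be a basic logic, and let $\Phi$ be the set of subformulas of $A$.
An \textit{$X$-countermodel to $A$} is a finite $\ILM$-model with worlds $x_0, \ldots, x_m$ such that $x_0 \nVdash A$, the worlds $x_1, \ldots, x_m$ are $\Phi$-reflexive, and the following holds:
\begin{itemize}
\item $X = \LA$: $m = 1$ and $x_0 R x_1$.
\item $X = \LD$: $m = 1$.
\item $X = \LD_\Pi$: $m = 1$ and $P(x_1) \subseteq P(x_0)$.
\item $X = \LD_\Sigma$: $m = 1$ and $P(x_0) \subseteq P(x_1)$.
\item $X = \LD_{\Pi\Sigma}$: $m = 2$ and $P(x_1) \subseteq P(x_0) \subseteq P(x_2)$.
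\item $X = \LD_B$: $m = 1$ and $P(x_0) = P(x_1)$.
\item $X = \LS$: $m = 0$ and $x_0$ is $\Phi$-reflexive.
\end{itemize}
If $X \neq \LA$, we require in addition that $R[x_0] = \cdots = R[x_m]$.
\end{defn}

\begin{prop}\label{Counter}
If $X$ is a basic logic and $A \notin X$, then there is an $X$-countermodel to $A$.
\end{prop}
\begin{proof}
Let $X = \LA$.
By Theorem \ref{FMP}, some world $x_0$ of a finite $\ILM$-model satisfies $\Diamond^{|\Phi|+1} \top \land \neg A$.
Each formula $C \land \Box \neg C$ is true at most once along an $R$-chain.
So an $R$-chain of $|\Phi| + 1$ successors of $x_0$ contains a $\Phi$-reflexive world $x_1$.

Otherwise, take a maximal consistent set $\Gamma_0 \supseteq X \cup \{\neg A\}$.
For $X = \LD$, $\LD_\Pi$, $\LD_\Sigma$ and $\LD_B$, let $\Gamma_1$ be given by Lemma \ref{Twin} with $G = G_1$, $G_\Pi$, $G_\Sigma$ and $G_\Pi \cup G_\Sigma$, respectively.
For $X = \LD_{\Pi\Sigma}$, obtain $\Gamma_1$ from $G_\Pi$ and $\Gamma_2$ from $G_\Sigma$.
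For $X = \LS$, the set $\Gamma_0$ itself contains all formulas $C \to \Diamond C$.
Apply Lemma \ref{Amal} with $\Psi = \Phi \cup \{C \to \Diamond C : C \in \Phi\}$.
\end{proof}

\section{Lemmas for the proof of arithmetical completeness}\label{Sec:Lem}

In this section, we fix a finite $\ILM$-model $\langle W, R, \{S_x\}_{x \in W}, \Vdash \rangle$ and a finite set $\Phi$ closed under subformulas.
The process defined below extends the Solovay functions of Berarducci and Shavrukov.
Ranks and the two kinds of moves come from their proofs and from the later versions in \cite{HM90,Zam92,Jap94}.
What we add are the labels and the following data, which control them.

\begin{defn}\label{Control}
A \textit{control system} consists of worlds $x_0, \ldots, x_m$, not necessarily distinct, a primitive recursive function $\tau$ with values in $W$, primitive recursive predicates $F_0, \ldots, F_m$, and sentences $\kappa_0, \ldots, \kappa_m$.
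Let $\lambda_i$ be the sentence $\forall c\, \exists k \geq c\, F_i(k)$.
We require that $\ISig$ proves the following for all $i, j \leq m$:
\begin{description}
\item[$\C{1}$] $\forall k\, (R[\tau(k+1)] \subseteq R[\tau(k)])$;
\item[$\C{2}$] $\forall k\, (\neg F_i(k) \to R[\tau(k)] = R[x_i])$;
\item[$\C{3}$] $\kappa_i \to \neg \kappa_j$, if $i \neq j$;
\item[$\C{4}$] $\kappa_i \to \neg \lambda_i$;
\item[$\C{5}$] $\kappa_i \to \lambda_j$, if $P(x_i) \not\subseteq P(x_j)$.
\end{description}
\end{defn}

Fix a control system.
The \textit{labels} are $0, \ldots, m$ and an extra symbol $\circ$.
A label $i \leq m$ is \textit{free at $k$} if $F_i(k)$ holds, and $\circ$ is free at every $k$.

We define a primitive recursive process.
Its state at time $t$ is a triple $\langle w_t, \ell_t, \rho_t \rangle$ consisting of a world, a label and a \textit{rank} $\rho_t \in \omega \cup \{\infty\}$.
The process is \textit{waiting} at time $t$ if it made no move before $t$, and then its state is $\langle \tau(t), \circ, \infty \rangle$.
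After the first move, the state changes only by moves.
By the Diagonal Lemma, the definition may refer to the following formulas:
\begin{itemize}
\item $L_\infty$: no move is ever made;
\item $L_w$ for $w \in W$: some move is made, and $w_t = w$ for all large $t$;
\item $J_{y,i}(c)$: an $R$-move with parameters $y$, $i$, $c$ is made at some time. This is a $\Sigma_1$ formula.
\end{itemize}

\begin{defn}\label{Process}
Each number $t$ codes one instruction, and each instruction has arbitrarily large codes.
A move is made at time $t$ exactly in the following two cases.

\medskip\noindent
\textit{$R$-move.} The number $t$ codes $\langle \mathsf{R}, y, i, c, p \rangle$, and:
\begin{enumerate}
\item $c \leq t$, and no move was made at a time in $[c,t)$;
\item $w_t R y$, and $p$ is a $T$-proof of $\neg (L_y \land J_{y,i}(\overline{c}))$;
\item if the process is waiting at $t$, then $i$ is not free at any $k \in [c,t]$; otherwise $i = \ell_t$.
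\end{enumerate}
The state at time $t+1$ is $\langle y, i, \infty \rangle$.

\medskip\noindent
\textit{$S$-move.} The number $t$ codes $\langle \mathsf{S}, z, k, p, e \rangle$, and:
\begin{enumerate}
\item $p \leq k \leq t$, $k < \rho_t$ and $w_k R z$;
\item $p$ is a $T$-proof of $L_z \to \pi$ for a $\Pi_1$ sentence $\pi$, and $e$ witnesses that $\pi$ is false;
\item one of the following holds:
\begin{enumerate}
\item the process is not waiting at $k$, and $w_t S_{w_k} z$;
\item it is waiting at $k$, the label $i = \ell_t$ is not free at $k$, and $w_t S_{x_i} z$;
\item it is waiting at $k$, the label $\ell_t$ is free at $k$, and $R[z] \subseteq R[w_t]$.
\end{enumerate}
\end{enumerate}
The state at time $t+1$ is $\langle z, \ell_t, k \rangle$.
\end{defn}

Only the first move can change the label.
Clauses (b) and (c) are the device of \cite{KO21}: a relevant label confines the process to $S_{x_i}$, and a free label permits every step compatible with $\mathbf{M}$.

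\begin{lem}\label{L1}
$\ISig$ proves the following.
\begin{enumerate}
\item The sets $R[w_t]$ decrease with $t$, and the times of moves are bounded. Hence exactly one of $L_\infty$ and the sentences $L_w$ holds.
\item For every $c$, $T$ proves that the final rank is greater than $c$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The sets decrease by $\C{1}$ and Definition \ref{Process}, and an $R$-move decreases them properly.
So there is a time after which no $R$-move is made.
From then on every move lowers the rank, and we apply the least number principle for $\Sigma_1$ formulas.

2. By going through the numbers $p \leq c$, the theory $T$ proves: if $p \leq c$ is a proof of $L_z \to \pi$ with $\pi \in \Pi_1$, and $L_z$ holds, then $\pi$ is true.
Now reason in $T$.
If the final rank is at most $c$, then the last move is an $S$-move to some $z$, using a proof $p \leq c$ of $L_z \to \pi$ with $\pi$ false.
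But $L_z$ holds, a contradiction.
\end{proof}

When reasoning in $\ISig$, we let $V$ be the eventual value of $R[w_t]$.
We also fix $s$ such that no move is made at a time $t \geq s$, and $R[w_t] = V$ for all $t \geq s$.
There are finitely many possibilities for $V$, and we treat them by cases.
By $\Sigma_1$-completeness, $T$ verifies the run of the process up to any given time. We use this without comment.

\begin{lem}\label{L2}
$\ISig$ proves $\Box (L_\infty \lor \bigvee_{y \in V} L_y)$ and $\neg L_\infty \to \Box \neg L_\infty$.
Consequently, $\ISig \vdash \Diamond^{|W|} \top \to L_\infty$.
\end{lem}
\begin{proof}
Reason in $\ISig$.
The second formula holds because $\neg L_\infty$ is $\Sigma_1$.
Observe that $L_w$ implies $\Box \neg L_w$.
Indeed, the last move uses either a proof of $\neg(L_w \land J_{w,i}(\overline{c}))$ where $J_{w,i}(c)$ is true, or a proof of $L_w \to \pi$ where $\pi$ is a false $\Pi_1$ sentence.

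Now reason in $T$, and suppose that $L_y$ holds.
The last move is made at a time $t \geq s$: either there was no move before $s$, or the observation excludes that the last move before $s$ is the last of all.
If it is an $R$-move, then $y \in R[w_t] \subseteq V$.
If it is an $S$-move, then its rank $k$ is greater than $s$ by Lemma \ref{L1}.2, and $y \in R[w_k] \subseteq V$.
This proves the first formula.

It follows that $\ISig \vdash L_w \to \Box \bigvee_{w R y} L_y$.
Induction along $R$ gives $\ISig \vdash L_w \to \Box^{|W|} \bot$ for every $w \in W$.
\end{proof}

A pair $\langle b, i \rangle$ is a \textit{base} in either of two cases: $L_b$ holds and $i$ is the final label; or $L_\infty$ holds, $i \leq m$, $\neg \lambda_i$ holds and $b = x_i$.
In both cases $R[b] = V$, by $\C{2}$ in the second.

\begin{lem}\label{L3}
$\ISig$ proves that if $\langle b, i \rangle$ is a base and $y \in V$, then for some $c$,
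\[
\Diamond (L_y \land J_{y,i}(\overline{c})) \quad \text{and} \quad \Box \Bigl( J_{y,i}(\overline{c}) \to \bigvee_{y S_b z} L_z \Bigr).
\]
\end{lem}
\begin{proof}
Choose $c \geq s$.
If $L_\infty$ holds, choose it so that $i$ is not free at any $k \geq c$.
A proof of $\neg (L_y \land J_{y,i}(\overline{c}))$ would cause an $R$-move at a time $t \geq c$.
So there is no such proof.

For the second claim, reason in $T$, and suppose that the $R$-move with parameters $y$, $i$, $c$ is made at time $t_0$.
No move is made in $[c, t_0)$.
So for $k \in [c, t_0]$, in the first case of a base the process is not waiting at $k$ and $w_k = b$.
In the second case it is waiting at $k$, and $i$ is not free at $k$.
In both cases, the label is $i$ at all times after $t_0$.

We prove by induction on $t > t_0$ that
\[
\rho_t \leq c \quad \text{or} \quad y S_b w_t.
\]
This is clear for $t = t_0 + 1$.
Suppose that a move to $z$ is made at a time $t > t_0$.
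\begin{itemize}
\item If it is an $R$-move, then $z \in R[w_t] \subseteq R[y]$. So $b R y R z$, and $y S_b z$.
\item If it is an $S$-move of rank $k > t_0$, then $z \in R[w_k] \subseteq R[y]$, and again $y S_b z$.
\item If it is an $S$-move of rank $k$ with $c < k \leq t_0$, then $\rho_t > c$, so $y S_b w_t$ by the induction hypothesis. Clause (a) or (b) applies and gives $w_t S_b z$. Hence $y S_b z$.
\item If it is an $S$-move of rank at most $c$, there is nothing to prove.
\end{itemize}
The final rank is greater than $c$ by Lemma \ref{L1}.2.
So the final world $z$ satisfies $y S_b z$.
\end{proof}

Let $\eta$ be the disjunction of those $\kappa_j$ for which $x_j$ is $\Phi$-reflexive, and let
\[
E_i := \Box \eta \land L_\infty \land \kappa_i, \qquad p^* := \bigvee_{w \Vdash p} L_w \lor \bigvee_{x_i \Vdash p} E_i.
\]

\begin{lem}[Truth Lemma]\label{Truth}
Let $\langle E, b \rangle$ be one of the pairs $\langle L_w, w \rangle$ and $\langle E_i, x_i \rangle$, and let $B \in \Phi$.
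If $b \Vdash B$, then $\ISig \vdash E \to B^*$.
If $b \nVdash B$, then $\ISig \vdash E \to \neg B^*$.
\end{lem}
\begin{proof}
We use induction on $B$, for all pairs at once.
The sentences $L_w$ and $E_i$ are pairwise exclusive by Lemma \ref{L1}.1 and $\C{3}$, which settles the case of variables.
Boolean connectives are routine.
Let $B$ be $C \rhd D$, and reason in $\ISig + E$.
The world $b$ is the first component of a base, by $\C{4}$ if $E = E_i$.
In particular, $V = R[b]$.

\medskip
\textit{Suppose $b \nVdash C \rhd D$.}
Take $y \in V$ such that $y \Vdash C$, and $z \nVdash D$ whenever $y S_b z$.
By Lemma \ref{L3} and the induction hypothesis, there is a $\Sigma_1$ sentence $J$ such that $\Diamond(C^* \land J)$ and $\Box(J \to \neg D^*)$.
Then $\neg J$ is a $\Pi_1$ consequence of $T + D^*$ but not of $T + C^*$.

\medskip
\textit{Suppose $b \Vdash C \rhd D$.}
Let $\pi$ be a $\Pi_1$ sentence with $\Box(D^* \to \pi)$.
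By the induction hypothesis, there is $k' \geq s$ such that for every $z \Vdash D$, the sentence $L_z \to \pi$ has a proof below $k'$.
For each label $j$ we choose a number $k_j \geq k'$, and for each $y \in V$ with $y \Vdash C$ we choose a world $z(y,j) \in V$ satisfying $D$, as follows.
\begin{itemize}
\item If $E = L_b$, let $k_j = k'$ and $y S_b z(y,j)$.
\item If $E = E_i$, and either $j = \circ$ or $\lambda_j$ holds, choose $k_j$ at which $j$ is free, and let $y S_b z(y,j)$.
\item If $E = E_i$, $j \leq m$ and $\neg \lambda_j$ holds, then $R[x_j] = V$ by $\C{2}$, and $x_j \Vdash C \rhd D$ by $\C{5}$. Let $k_j = k'$ and $y S_{x_j} z(y,j)$.
\end{itemize}
In all cases $R[z(y,j)] \subseteq R[y]$.
Thus clause 3 of an $S$-move to $z(y,j)$ of rank $k_j$ holds whenever the current world is $y$ and the current label is $j$.

Now reason in $T$, and assume $C^* \land \neg \pi$.
By Lemma \ref{L2}, there are two cases.
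\begin{itemize}
\item $L_y$ holds for some $y \in V$.
Then $y \Vdash C$ by the induction hypothesis.
Let $j$ be the final label.
The final rank is greater than $k_j$ by Lemma \ref{L1}.2, and $R[w_{k_j}] = V$.
Since $\pi$ is false, an $S$-move to $z(y,j)$ of rank $k_j$ is made after the last move, a contradiction.

\item $L_\infty$ holds.
By Lemma \ref{L2}, this case arises only if $E = E_i$.
Then we have $\eta$ and $\Box \eta$ available in $T$, so $E_j$ holds for some $j$ such that $x_j$ is $\Phi$-reflexive.
By the induction hypothesis, $x_j \Vdash C$.
So there is $y \in R[x_j]$ with $y \Vdash C$.
By $\C{4}$, $\C{2}$ and $\C{1}$, we have $R[w_t] = R[x_j] \subseteq V$ for all large $t$.
Hence $y \in V$, and $z := z(y, \circ)$ satisfies $R[z] \subseteq R[y] \subseteq R[w_t]$ for all large $t$.
The label is $\circ$ and the rank is $\infty$ at all times.
So an $S$-move to $z$ of rank $k_\circ$ is eventually made by clause (c), contradicting $L_\infty$.
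\end{itemize}
Therefore $\Box(C^* \to \pi)$, and we have proved $C^* \rhd D^*$.
\end{proof}

Lemmas \ref{L2} and \ref{Truth} combine to give the form in which the construction is used.

\begin{cor}\label{Real}
For every control system, there is an interpretation $*$ such that for all $i \leq m$ and $B \in \Phi$, the theory $\ISig + \Diamond^{|W|} \top + \Box \eta + \kappa_i$ proves $B^*$ if $x_i \Vdash B$, and proves $\neg B^*$ otherwise.
\end{cor}

\begin{rem}\label{Pi2}
Any $\Pi_2$ sentence $\forall u \exists v\, \delta(u,v)$ can serve as $\lambda_i$, up to equivalence in $\ISig$.
Let $g(k)$ be the largest $n \leq k$ with $\forall u < n\, \exists v \leq k\, \delta(u,v)$, and let $F_i(k)$ say $g(k+1) > g(k)$.
If $R[x_0] = \cdots = R[x_m]$ and $\tau$ is constantly $x_0$, then $\C{1}$ and $\C{2}$ are automatic.
In that situation we specify a control system by giving only the sentences $\lambda_i$ and $\kappa_i$.
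\end{rem}

\section{The logics of models of arithmetic}\label{Sec:Mod}

First, we deal with models in which $T$ proves a false $\Sigma_1$ sentence.
Letting a Solovay function wait for a witness of such a sentence is an idea from Beklemishev's proof of the Classification Theorem.

\begin{prop}\label{Unsound}
If there is an $\LA$-countermodel to $A$, then there is $N$ such that $A \notin \Log(M)$ for every model $M$ of $\ISig + \Diamond^N \top$ that does not satisfy $\Rfn_{\Sigma_1}$.
\end{prop}
\begin{proof}
Let $N$ be the number of worlds of the countermodel, and let $\sigma$ be a $\Sigma_1$ sentence with $M \models \Box \sigma \land \neg \sigma$.
Let $F_0(k)$ say that $\sigma$ has a witness below $k$, and let $F_1(k)$ be $\neg F_0(k)$.
Put $\tau(k) = x_1$ if $F_0(k)$ holds, and $\tau(k) = x_0$ otherwise.
Then $\lambda_0$ is equivalent to $\sigma$, and $\lambda_1$ to $\neg \sigma$.
With $\kappa_0 = \neg \sigma$ and $\kappa_1 = \sigma$ we obtain a control system, where $\C{1}$ holds because $x_0 R x_1$.
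Since $x_1$ is $\Phi$-reflexive, $M \models \Box \eta \land \kappa_0$.
By Corollary \ref{Real}, $M \models \neg A^*$.
\end{proof}

\begin{thm}\label{Models}
Let $M$ be a model of $\ISig$ of type $X$.
For any formula $A$, the following are equivalent:
\begin{enumerate}
\item $A \in X$.
\item $A \in \Log(M)$.
\item There is no $X$-countermodel to $A$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$ is Proposition \ref{Sound}, and $(3 \Rightarrow 1)$ is Proposition \ref{Counter}.

$(2 \Rightarrow 3)$: Suppose that there is an $X$-countermodel to $A$.
For $X = \LA$, use Proposition \ref{Unsound}.
For $X = \LS$, let $\lambda_0 = \bot$ and $\kappa_0 = \top$. Then $\eta$ is $\top$, and Corollary \ref{Real} applies.

In the other cases, the failure of reflection in $M$ yields a sentence that is provable and false in $M$, of the form shown in the second column of Table \ref{Tab2}.
There $\pi$ and $\pi'$ are $\Pi_2$ sentences, and $\varphi$ is arbitrary.
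For $\LD$, both conjuncts are false in $M$.
For $\LD_{\Pi\Sigma}$, we put a false provable $B_2$ sentence into conjunctive normal form and take a false conjunct.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c||c|c|c||c|c|c|}
\hline
$X$ & Provable, false & $\lambda_0$ & $\lambda_1$ & $\lambda_2$ & $\kappa_0$ & $\kappa_1$ & $\kappa_2$ \\
\hline
$\LD$ & $\pi \land \neg \pi'$ & $\pi$ & $\pi'$ & & $\neg \pi \land \pi'$ & $\pi \land \neg \pi'$ & \\
$\LD_\Pi$ & $\neg \pi'$ & $\bot$ & $\pi'$ & & $\pi'$ & $\neg \pi'$ & \\
$\LD_\Sigma$ & $\pi$ & $\pi$ & $\bot$ & & $\neg \pi$ & $\pi$ & \\
$\LD_{\Pi\Sigma}$ & $\pi \lor \neg \pi'$ & $\pi$ & $\pi'$ & $\bot$ & $\neg \pi \land \pi'$ & $\neg \pi'$ & $\pi \land \pi'$ \\
$\LD_B$ & $\varphi$ & $\bot$ & $\bot$ & & $\neg \varphi$ & $\varphi$ & \\
\hline
\end{tabular}
\caption{Control systems for the proof of Theorem \ref{Models}}\label{Tab2}
\end{table}

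Choose $\lambda_i$ and $\kappa_i$ as in the table.
Conditions $\C{3}$ and $\C{4}$ are visible from it.
By the definition of countermodels, $\C{5}$ has to be checked only for the following pairs $(i,j)$:
\begin{itemize}
\item $(0,1)$ and $(1,0)$ for $\LD$;
\item $(0,1)$ for $\LD_\Pi$, and $(1,0)$ for $\LD_\Sigma$;
\item $(0,1)$, $(2,0)$ and $(2,1)$ for $\LD_{\Pi\Sigma}$.
\end{itemize}
For each of them, $\kappa_i \to \lambda_j$ is a tautology.
So we have a control system.

In every row, $M \models \kappa_0$, and the sentence in the second column is equivalent to $\kappa_1 \lor \cdots \lor \kappa_m$, which implies $\eta$.
Hence $M \models \Box \eta$.
Since $M$ has infinite height and $x_0 \nVdash A$, Corollary \ref{Real} gives $M \models \neg A^*$.
\end{proof}

For finite heights, Artemov's argument from provability logic carries over.

\begin{thm}\label{Finite}
If $M$ has height $n$, then $\Log(M) = \ILM\{H_n\}$.
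\end{thm}
\begin{proof}
One inclusion is Proposition \ref{Sound}.
Suppose $\ILM \nvdash H_n \to A$.
Take a finite $\ILM$-model with a world $x \Vdash H_n \land \neg A$, and restrict it to $\{x\} \cup R[x]$.
Add a new world $x_0$ that sees all the others, and let $y S_{x_0} z$ hold exactly when $R[z] \subseteq R[y]$.
The result is a finite $\ILM$-model in which $x$ is the only world satisfying $H_n$.
Let $\Phi$ consist of the subformulas of $H_n \to A$, and use the control system with $m = 0$, $\lambda_0 = \bot$ and $\kappa_0 = \top$.

If $M \models L_\infty$, then $\langle x_0, 0 \rangle$ is a base, so $M \models \Diamond L_x$ by Lemma \ref{L3}.
The Truth Lemma then gives $M \models \Diamond H_n$, hence $M \models \Diamond^{n+1} \top$, a contradiction.
So $M \models L_w$ for some $w$.
By the Truth Lemma, $w \Vdash H_n$.
Hence $w = x$, and $M \models \neg A^*$.
\end{proof}

Next, we show that all heights and types occur.
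The argument is the one behind the unboundedness theorems for reflection principles (see \cite{KL68,Lin97}, and \cite{Bek97} for the independence of $\Rfn_{\Pi_2}$ and $\Rfn_{\Sigma_2}$).

\begin{prop}\label{Exist}
If $T$ is sound, then $T$ has models of every finite height and of every type.
\end{prop}
\begin{proof}
The theory $T + H_n$ is consistent, since otherwise $T \vdash \Box^n \bot$ by L\"ob's theorem.
The standard model has type $\LS$.

For the other types, let $\psi(u)$ be a formula true of all natural numbers.
Let $\theta$ be a fixed point saying that $\neg \theta$ has a $T$-proof, and that $\psi(u)$ holds for all $u$ up to the least such proof.
If $T \vdash \neg \theta$, then $\theta$ is true, contradicting soundness.
So $T + \theta$ has a model $M$, and the least proof of $\neg \theta$ in $M$ is nonstandard.
Hence $M \models \psi(\overline{n})$ for all $n$, and $M \models \Box \neg \theta \land \theta$.

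If $\psi$ is $\Pi_2$, then $\theta$ can be written as a $\Pi_2$ sentence.
If $\psi$ is $\Sigma_2$, then we write $\theta$ as a $\Sigma_2$ sentence, by asserting that the least proof exists together with a sequence of witnesses for the instances of $\psi$ up to it.
Let $\psi_\Gamma(u)$ say that if $u$ is a provable $\Gamma$ sentence, then $u$ is true.
\begin{itemize}
\item With $\psi = \psi_{\Pi_2}$, the model $M$ has type $\LD_\Pi$. With $\psi = \psi_{\Sigma_2}$, it has type $\LD_\Sigma$.
\item With $\psi = \psi_{\Pi_2} \land \psi_{\Sigma_2}$, we write $\theta$ as the conjunction of a $\Pi_2$ and a $\Sigma_2$ sentence. Then $M$ has type $\LD_{\Pi\Sigma}$.
\item With $\psi = \psi_{\Sigma_3}$, the model $M$ has type $\LD_B$.
\item With $\psi = \psi_{\Sigma_1}$, the $\Pi_2$ and $\Sigma_2$ forms of $\theta$ are equivalent in $\ISig$ by strong $\Sigma_1$-collection. So $M$ has type $\LD$.
\item Let $\psi(u)$ be the $\Pi_1$ formula expressing $\Diamond^u \top$. Then $M$ has infinite height, and $\theta$ is equivalent to $\Box \neg \theta \land \xi$ for a $\Pi_1$ sentence $\xi$. From $\Box \neg \theta$ and $\Box \Box \neg \theta$ we get $M \models \Box \neg \xi \land \xi$. So $M$ has type $\LA$. \qedhere
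\end{itemize}
\end{proof}

\section{The classification}\label{Sec:Cla}

The following lemma is a formalized version of the $\Pi_2$-completeness of interpretability, which is due to Lindstr\"om and Solovay (see \cite{Lin97}).

\begin{lem}\label{FGH}
For every $\Pi_2$ sentence $\pi$, there are sentences $\varphi$ and $\psi$ such that $\ISig \vdash \Diamond^4 \top \to (\pi \leftrightarrow \varphi \rhd \psi)$.
\end{lem}
\begin{proof}
Let $W = \{x_0, x_1, y, z\}$ and $R = \{x_0, x_1\} \times \{y, z\}$.
Let $S_{x_0}$ be the identity and $S_{x_1}$ the total relation on $\{y,z\}$.
Make $p$ true only at $y$, and $q$ only at $z$, and let $\Phi = \{p, q, p \rhd q\}$.
Then $x_0 \nVdash p \rhd q$ and $x_1 \Vdash p \rhd q$, and both worlds are $\Phi$-reflexive.
Use the control system in the row $\LD_\Sigma$ of Table \ref{Tab2}.
Its sentence $\eta$ is a tautology, so Corollary \ref{Real} gives the claim for $\varphi = p^*$ and $\psi = q^*$.
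\end{proof}

\begin{prop}\label{Strict}
All inclusions in Figure \ref{Fig1} are proper, and $\LD_\Pi$ and $\LD_\Sigma$ are incomparable.
\end{prop}
\begin{proof}
Take $T = \PA$, so that all types occur.
For distinct variables $p, q, p', q'$, let
\[
C_\Pi := (p \rhd q) \lor \Box^4 \bot, \qquad C_\Sigma := \neg (p' \rhd q') \lor \Box^4 \bot, \qquad C_B := C_\Pi \lor C_\Sigma,
\]
and write $r(C)$ for $\Box C \to C$.
By Lemma \ref{FGH}, suitable interpretations of these three formulas are provably equivalent to $\pi \lor \Box^4 \bot$, to $\neg \pi' \lor \Box^4 \bot$ and to $\pi \lor \neg \pi' \lor \Box^4 \bot$, for any given $\Pi_2$ sentences $\pi$ and $\pi'$.
So a model of infinite height in which $\Rfn_{\Pi_2}$, $\Rfn_{\Sigma_2}$ or $\Rfn_{B_2}$ fails refutes an interpretation of $r(C_\Pi)$, $r(C_\Sigma)$ or $r(C_B)$, respectively.
By Proposition \ref{Sound},
\begin{align*}
& r(C_\Pi) \in \LD_\Pi \setminus \LD_\Sigma, && r(C_\Sigma) \in \LD_\Sigma \setminus \LD_\Pi, \\
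& r(C_\Pi) \lor r(C_\Sigma) \in \LD_\vee \setminus \LD, && r(C_B) \in \LD_B \setminus \LD_{\Pi\Sigma}.
\end{align*}
Likewise, $r(p) \in \LS \setminus \LD_B$ and $\bot \notin \LS$.

Finally, $r(\Box p) \in \LD \setminus \LA$.
To see this, take a root that sees an endpoint refuting $p$ and a separate $R$-chain of length $n$ on which $p$ holds, and let each $S_x$ be as small as possible.
The root refutes $\Diamond^n \top \to r(\Box p)$.
\end{proof}

\begin{defn}
For one of the nine logics $X$ and a set $\alpha \subseteq \omega$, let
\[
X[\alpha] := X \cap \bigcap_{n \in \alpha} \ILM\{H_n\}.
\]
The pair $\langle X, \alpha \rangle$ is \textit{admissible} if $\alpha$ is finite or $X = \LA$.
\end{defn}

\begin{thm}[Classification Theorem]\label{Main}\leavevmode
\begin{enumerate}
\item For every theory $U \supseteq \ISig$, there is exactly one admissible pair $\langle X, \alpha \rangle$ such that $\IL_T(U) = X[\alpha]$. Here $\alpha$ is the set of all $n$ such that $U + H_n$ is consistent.
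\item If $T$ is sound, then for every admissible pair $\langle X, \alpha \rangle$ there is a theory $U \supseteq T$ such that $\IL_T(U) = X[\alpha]$.
\end{enumerate}
\end{thm}
\begin{proof}
1. Let $\alpha$ be as stated.
Let $X$ be the intersection of the types of the models of $U$ of infinite height, or $\Fm$ if there are none.
Then $X$ is one of the nine logics, and $\IL_T(U) = X[\alpha]$ by Theorems \ref{Models} and \ref{Finite}.

Suppose that $\alpha$ is infinite.
A model of height $n$ satisfies $\Diamond^n \top$ and refutes the $\Sigma_1$-reflection instance $\Box^{n+1} \bot \to \Box^n \bot$.
So $\IL_T(U) \subseteq \LA$ by Propositions \ref{Counter} and \ref{Unsound}.
Since $\LA \subseteq X$, we get $\IL_T(U) = \LA[\alpha]$.

For uniqueness, note that $\neg H_n \in X[\alpha]$ if and only if $n \notin \alpha$.
So the logic determines $\alpha$.
If $\alpha$ is finite and $N$ exceeds all its members, then $A \in X$ if and only if $(\Diamond^N \top \to A) \in X[\alpha]$.
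So the logic also determines $X$, and the nine logics are distinct by Proposition \ref{Strict}.

2. By Proposition \ref{Exist}, choose a model of $T$ of height $n$ for each $n \in \alpha$.
If $X$ is basic, add a model of $T$ of type $X$.
If $X = \LD_\vee$, add one of each of the types $\LD_\Pi$ and $\LD_\Sigma$.
Let $U$ be the set of sentences true in all the chosen models.
Then $\IL_T(U)$ is the intersection of their logics, which is $X[\alpha]$.
\end{proof}

\begin{rem}
Axiomatizations follow by propositional reasoning.
The logic $\LD_\vee$ is axiomatized over $\ILM$ by the disjunctions of an axiom of $\LD_\Pi$ and an axiom of $\LD_\Sigma$.
For finite $\alpha$, the logic $X[\alpha]$ is axiomatized by the formulas $B \lor \bigvee_{n \in \alpha} H_n$ with $B$ an axiom of $X$, where $\bot$ is the axiom of $\Fm$.
For arbitrary $\alpha$, we have $\LA[\alpha] = \ILM\{\neg H_n : n \notin \alpha\}$, because $\ILM \vdash \Diamond^N \top \lor \bigvee_{n < N} H_n$ for every $N$.
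\end{rem}

\begin{cor}
The nine logics are decidable, and so is $X[\alpha]$ for finite $\alpha$.
The logic $\LA[\alpha]$ is decidable if and only if $\alpha$ is.
\end{cor}
\begin{proof}
Each basic logic is r.e.
Its complement is r.e.~by Theorem \ref{Models} and Proposition \ref{Exist} for $T = \PA$, since countermodels are finite.
Each $\ILM\{H_n\}$ is decidable by Theorem \ref{FMP}.
This gives the first claim.
If $A \in \LA$, we can find $N$ with $\ILM \vdash \Diamond^N \top \to A$.
Then $A \in \LA[\alpha]$ if and only if $A \in \ILM\{H_n\}$ for all $n \in \alpha$ below $N$.
Conversely, $n \in \alpha$ if and only if $\neg H_n \notin \LA[\alpha]$.
\end{proof}

At last, we apply the classification to familiar metatheories.
Here $\RFN_{\Sigma_n}$ is the uniform $\Sigma_n$-reflection principle for $\PA$, so $\RFN_{\Sigma_1}$ expresses $1$-consistency.

\begin{cor}
Let $T = \PA$.
\begin{enumerate}
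\item The interpretability logics of $\PA$ relative to $\PA$ plus $\Rfn_{\Sigma_1}$, $\Rfn_{\Pi_2}$, $\Rfn_{\Sigma_2}$, $\Rfn_{\Pi_2} \cup \Rfn_{\Sigma_2}$ and $\Rfn_{B_2}$ are $\LD$, $\LD_\Pi$, $\LD_\Sigma$, $\LD_{\Pi\Sigma}$ and $\LD_B$, respectively.
\item Relative to $\PA + \RFN_{\Sigma_n}$, the logic is $\LD_\Pi$ if $n = 1$, and $\LD_B$ if $n \geq 2$.
\end{enumerate}
\end{cor}
\begin{proof}
In each case the metatheory proves all interpretations of the stated logic $X$.
For 2, this uses the standard fact that $\RFN_{\Sigma_n}$ implies $\Rfn_{\Pi_{n+1}}$.
By Theorem \ref{Models}, it remains to find a model of the metatheory of type $X$.
For 1, use Proposition \ref{Exist}.
For 2, $\RFN_{\Sigma_n}$ is equivalent to a true $\Pi_{n+1}$ sentence $\varphi$.
By the second incompleteness theorem, $\PA + \varphi + \Box \neg \varphi$ has a model, and reflection for the $\Sigma_{n+1}$ sentence $\neg \varphi$ fails in it.
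\end{proof}

\section{Concluding Remarks}\label{Sec:CR}

We have shown that the logic of a model of $\ISig$ depends only on its height and on which of five local reflection principles it satisfies.
By the unimodal Classification Theorem, the six logics from $\LD$ to $\LD_B$ all have $\mathbf{D}$ as their fragment in the language of $\Box$.
So the new distinctions are invisible to provability logic.
On the other hand, $\rhd$ does not distinguish any of the reflection principles strictly between $\Rfn_{B_2}$ and $\Rfn$.

Our results concern $\Pi_1$-conservativity for all r.e.~extensions of $\ISig$, but interpretability only for those theories where the two notions coincide.
For a finitely axiomatized theory, interpretability is a $\Sigma_1$ notion, and the construction of Section \ref{Sec:Lem} does not apply.
We leave this case open.

\begin{prob}
Do the interpretability logics of a sound finitely axiomatized extension of $\ISig$, relative to arbitrary metatheories, form exactly four series?
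\end{prob}

\begin{thebibliography}{99}

\bibitem{Art85} S.~N. Artemov. On modal logics axiomatizing provability. \textit{Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya}, 49:1123--1154, 1985.

\bibitem{AB05} S.~N. Artemov and L.~D. Beklemishev. Provability logic. In \textit{Handbook of Philosophical Logic}, 2nd edition, volume 13, pages 189--360. Springer, 2005.

\bibitem{Bek90} L.~D. Beklemishev. On the classification of propositional provability logics. \textit{Mathematics of the USSR-Izvestiya}, 35:247--275, 1990.

\bibitem{Bek97} L.~D. Beklemishev. Notes on local reflection principles. \textit{Theoria}, 63:139--146, 1997.

\bibitem{BV06} L.~D. Beklemishev and A.~Visser. Problems in the logic of provability. In \textit{Mathematical Problems from Applied Logic I}, pages 77--136. Springer, 2006.

\bibitem{Ber90} A.~Berarducci. The interpretability logic of Peano arithmetic. \textit{The Journal of Symbolic Logic}, 55:1059--1089, 1990.

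\bibitem{HM90} P.~H\'ajek and F.~Montagna. The logic of $\Pi_1$-conservativity. \textit{Archive for Mathematical Logic}, 30:113--123, 1990.

\bibitem{HM92} P.~H\'ajek and F.~Montagna. The logic of $\Pi_1$-conservativity continued. \textit{Archive for Mathematical Logic}, 32:57--63, 1992.

\bibitem{Jap94} G.~Japaridze. A simple proof of arithmetical completeness for $\Pi_1$-conservativity logic. \textit{Notre Dame Journal of Formal Logic}, 35:346--354, 1994.

\bibitem{JdJ98} G.~Japaridze and D.~de Jongh. The logic of provability. In \textit{Handbook of Proof Theory}, pages 475--546. Elsevier, 1998.

\bibitem{dJV90} D.~de Jongh and F.~Veltman. Provability logics for relative interpretability. In \textit{Mathematical Logic}, pages 31--42. Plenum Press, 1990.

\bibitem{KL68} G.~Kreisel and A.~L\'evy. Reflection principles and their use for establishing the complexity of axiomatic systems. \textit{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 14:97--142, 1968.

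\bibitem{KO21} T.~Kurahashi and Y.~Okawa. Modal completeness of sublogics of the interpretability logic $\mathbf{IL}$. \textit{Mathematical Logic Quarterly}, 67:164--185, 2021.

\bibitem{Lin97} P.~Lindstr\"om. \textit{Aspects of Incompleteness}. Lecture Notes in Logic 10. Springer, 1997.

\bibitem{Sha88} V.~Yu. Shavrukov. The logic of relative interpretability over Peano arithmetic (in Russian). Preprint No.~5, Steklov Mathematical Institute, Moscow, 1988.

\bibitem{Sol76} R.~M. Solovay. Provability interpretations of modal logic. \textit{Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem{Str99} C.~Stranneg\aa rd. Interpretability over Peano arithmetic. \textit{The Journal of Symbolic Logic}, 64:1407--1425, 1999.

\bibitem{Vis84} A.~Visser. The provability logics of recursively enumerable theories extending Peano arithmetic at arbitrary theories extending Peano arithmetic. \textit{Journal of Philosophical Logic}, 13:97--113, 1984.

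\bibitem{Zam92} D.~Zambella. On the proofs of arithmetical completeness for interpretability logic. \textit{Notre Dame Journal of Formal Logic}, 33:542--551, 1992.

\end{thebibliography}

\end{document}
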